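\documentclass{article}
\title{The beta-inverted sphere at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Hhat}{\widehat{H}_D}
\newcommand{\binv}{[\beta_1^{-1}]}

\theoremstyle{definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
  At every odd prime $p$ we give a complete additive calculation of
  the $\beta_1$-inverted Adams--Novikov $E_2$ page of a finite
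  complex, and we deduce the growth rate of the $\beta_1$-inverted
  sphere, both in the Adams--Novikov $E_2$ page and in the motivic
  stable stems over $\bbC$. The number of $\beta_1$-towers within
  distance $n$ of the vanishing line is
  $\exp((1+o(1))(\log n)^2/(2\log p))$. Thus the odd-primary analogue
  of the theorem of Andrews and Miller fails: the localized ring is
  not finitely generated, and almost none of it is detected at height
  $p-1$.
\end{abstract}

\section{Introduction}

Andrews and Miller \cite{AM} showed that at the prime $2$ the
Adams--Novikov $E_2$ page becomes
$\bbF_2[\alpha_1^{\pm1},\alpha_3,\alpha_4]/(\alpha_4^2)$ once
$\alpha_1$ is inverted. This proved a conjecture of Guillou and
Isaksen \cite{GI} on the $\eta$-inverted motivic sphere over $\bbC$.
The answer is finitely generated and is entirely visible at chromatic
height one, and Bachmann and Hopkins \cite{BH} later derived it from a
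resolution with two terms. At an odd prime $\alpha_1$ squares to zero,
and the class whose powers run along the vanishing line is $\beta_1$.
Its height $p-1$ behavior is known from work of Symonds
\cite{Symonds}, but to our knowledge it has not been decided whether
the $\beta_1$-inverted sphere is finitely generated, or whether it is
detected at that height.

In this paper we find the size of the $\beta_1$-inverted sphere at all
odd primes and answer both questions in the negative. The main step is
an exact calculation for a finite complex.

Fix an odd prime $p$ and put $k=\bbF_p$, $q=2p-2$, and $c=p(p-1)$. For
a $BP_*BP$-comodule $M$ let $H^{s,t}(M)=\Ext^{s,t}_{BP_*BP}(BP_*,M)$.
The class $\beta_1\in H^{2,2c}(BP_*)$ has order $p$, and we normalize
it to be the class of the cocycle
\begin{equation}
  \label{eq:b}
  b(t_1)=\sum_{0<i<p}\frac1p\binom pi\,[\,t_1^i\,\vert\, t_1^{p-i}\,].
\end{equation}
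The degree $u=t-cs$ is preserved by $\beta_1$ and measures distance
from the vanishing line. Let $r(M;n)$ be the sum of the dimensions of
the components of $H(M)\binv$ with $s\in\{0,1\}$ and $u\leq n$. This
is the number of $\beta_1$-towers with $u\leq n$. Theorem
\ref{thm:sphere} gives
\begin{equation*}
  \log r(BP_*;n)=\frac{(\log n)^2}{2\log p}+O(\log n\,\log\log n).
\end{equation*}
More precisely, up to a factor polynomial in $n$, the towers are as
numerous as the monomials in a polynomial ring with one generator for
each large power of $p$. The same formula holds for the cohomology of
the algebra of reduced powers and for the $p$-complete motivic sphere
over $\bbC$. By contrast, the image in the cohomology of the Morava
stabilizer group of height $p-1$ contains only $O(n)$ towers
(corollary \ref{cor:exotic}).

The complexes we calculate exactly are the following. Let $F$ be the
subcomodule of $k[t_1]$ spanned by $1,t_1^p,\ldots,t_1^{p(p-1)}$. For
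$3\leq m\leq\infty$ let $I_m=(p,v_1,\ldots,v_{m-1})$ and
\begin{equation*}
  V_m=BP_*/I_m\otimes F.
\end{equation*}
When $m$ is finite, $V_m$ is built from $2^mp$ shifted copies of
$BP_*$. So it is a finite complex in the stable category of comodules,
and it corresponds to a finite $p$-complete motivic spectrum over
$\bbC$ under the equivalence of Gheorghe, Wang, and Xu \cite{GWX}.

Let $L_n$ be the two-dimensional module over $k[D]/(D^p)$ with basis
$x_n,y_n$ and $Dy_n=x_n$. Set
\begin{equation*}
  W_m=\Lambda(h)\otimes k[z_2,z_3,\ldots]\otimes
  \bigotimes_{n\geq2}\Lambda^*L_n\otimes k[v_m]/(v_m^p)\otimes
  \bigotimes_{n\geq m}\Sym^{\leq p-2}L_n,
\end{equation*}
with the degrees of table \ref{table:degrees}. The operator $D$ acts
as a derivation and kills $h$, $z_n$, and $v_m$. The last two factors
are omitted when $m=\infty$. Theorem \ref{thm:V} identifies the
localization with Tate cohomology over $k[D]/(D^p)$:
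\begin{equation*}
  H(V_m)\binv\cong\Hhat(W_m).
\end{equation*}
Thus there are exactly two $\beta_1$-towers for each Jordan block of
$D$ on $W_m$ of length less than $p$. We pass from $V_3$ to the sphere
by estimates, and we do not determine the individual groups for the
sphere.

\begin{table}[h]
  \centering
  \begin{tabular}{l|c|l}
    Class & $s$ & $t$ \\ \hline
    $h$ & $1$ & $2(p^2-1)$ \\
    $z_n$ & $2$ & $2p^2(p^n-1)$ \\
    $x_n$, $y_n$ in $\Lambda^1L_n$ & $1$ & $2p(p^n-1)$, \ $2(p^{n+1}-1)$ \\
    $x_n$, $y_n$ in $\Sym^1L_n$ & $0$ & $2p(p^n-1)$, \ $2(p^{n+1}-1)$ \\
    $v_m$ & $0$ & $2(p^m-1)$
  \end{tabular}
  \caption{Degrees in $W_m$.}
  \label{table:degrees}
\end{table}

The proof filters the cobar complex by a variant of Mahowald's weight
\cite{Mahowald}. The associated graded splits into factors with two
variables each, and we analyze these with the de~Rham complex. After
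$\beta_1$ is inverted, the $E_1$ page injects into the $E_1$ page of a
quotient Hopf algebroid whose filtration comes from a grading. This
rules out all differentials at once.

The closest earlier work is that of Belmont \cite{Belmont}, on the
Hopf algebra $P=BP_*BP/I_\infty$ at $p=3$. She introduces a spectral
sequence for $\Ext_P(\bbF_3,\bbF_3)\binv$, determines it up to the
$E_9$ page, and calculates $\Ext_P(\bbF_3,\bbF_3[t_1^3])\binv$
completely. The case $p=3$, $m=\infty$ of theorem \ref{thm:V} is a
finite version of that last result. The degree $u$ and the quotient
$P/(t_1^3,t_2^9,t_3^9,\ldots)$ also appear in her paper. Her spectral
sequence rests on a flatness condition which fails for $p>3$. We need
no such condition, and we keep the generators $v_n$. Without
localization, Burklund \cite{Burklund} has shown that the
Adams--Novikov $E_2$ page and the motivic stable stems grow as
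$\exp(\Theta((\log n)^3))$ in the stem $n$.

We use the Hazewinkel generators $v_n$ and the conventions of Ravenel
\cite{Ravenel} for $BP_*BP$. Bidegrees are $(s,t)$, except that we
write $M^{s,u}$ for the component of $M$ with the indicated values of
$s$ and $u$. Unmarked tensor products are over $k$.

\section{Convergence of $\beta_1$-inverted spectral sequences}

A spectral sequence need not converge after a class is inverted, so we
argue in high cohomological degree before passing to the colimit.

\begin{definition}
  A bigraded $k[\beta_1]$-module $M$ is eventually periodic if for
  each $n$ there is an $s_0$ such that
  $\beta_1:M^{s,u}\to M^{s+2,u}$ is bijective whenever $s\geq s_0$ and
  $u\leq n$.
\end{definition}

In this section a filtered complex is a cochain complex of graded
$k$-vector spaces, finite dimensional and finitely filtered in each
bidegree. It comes with a chain map $\beta_1$ of bidegree $(2,2c)$
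which shifts the filtration by a fixed amount. We regard each page of
its spectral sequence as bigraded by summing over the filtration
degree. The next proposition reads off differentials from an injection
of localized spectral sequences, a technique used for the
$\eta$-inverted sphere by Wilson \cite[\S4]{Wilson}.

\begin{proposition}
  \label{prop:collapse}
  Let $\Omega\to\overline\Omega$ be a map of filtered complexes
  commuting with $\beta_1$. Assume that
  \begin{enumerate}
  \item $E_1(\Omega)$ is eventually periodic,
  \item $E_1(\Omega)\binv\to E_1(\overline\Omega)\binv$ is injective,
    and
  \item the spectral sequence of $\overline\Omega$ collapses at $E_1$.
  \end{enumerate}
  Then $H^*(\Omega)$ is eventually periodic, and
  $H^*(\Omega)\binv\cong E_1(\Omega)\binv$ as bigraded
  $k[\beta_1^{\pm1}]$-modules.
\end{proposition}

\begin{proof}
  Fix $n$, choose $s_0$ by the first hypothesis, and consider the
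  region $s\geq s_0$, $u\leq n$. There $E_1(\Omega)$ agrees with its
  localization, so it injects into $E_1(\overline\Omega)$.
  Differentials go from $(s,u)$ to $(s+1,u-c)$.

  We show by induction on $r$ that $d_r$ vanishes on the region. By
  the inductive hypothesis, no earlier differential hits the bidegree
  $(s+1,u-c)$. So in that bidegree $E_r(\Omega)$ is a subspace of
  $E_1(\Omega)$, and it injects into
  $E_r(\overline\Omega)=E_1(\overline\Omega)$. The third hypothesis
  now gives $d_r=0$.

  Hence $E_\infty(\Omega)=E_1(\Omega)$ for $s>s_0$ and $u\leq n$. The
  filtrations are finite, so $\beta_1$ is bijective on $H^*(\Omega)$
  in this range, and $H^*(\Omega)$ has the same dimensions as
  $E_1(\Omega)$ there. A bigraded $k[\beta_1^{\pm1}]$-module is
  determined by its dimensions.
\end{proof}

\section{A Hopf algebra with two generators}
\label{sec:two}

By a $D$-module we mean a graded module over $k[D]/(D^p)$, where $D$
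lowers $t$ by $q$ and acts on tensor products as a derivation. This is
the same as a graded representation of the group scheme
$\bbG_{a(1)}=\operatorname{Spec}k[\theta]/(\theta^p)$. Write $H_D(X)$
for the hypercohomology of this group scheme with coefficients in a
complex $X$. Then $H_D(k)=\Lambda(\alpha_1)\otimes k[\beta_1]$, where
$\alpha_1=[\theta]$ and $\beta_1=b(\theta)$. The Tate cohomology of
$X$ is $\Hhat(X)=H_D(X)\binv$.

The periodic resolution of $k$, whose maps are alternately $D$ and
$D^{p-1}$, gives the following facts for a bounded complex $X$ of
finite dimensional $D$-modules.
\begin{enumerate}
\item[(T1)] The map $H_D^s(X)\to\Hhat^s(X)$ is bijective for $s$
  large.
\item[(T2)] If the cohomology of $X$ lies in $u\geq u_0$, then
  $H_D(X)$ lies in $u\geq u_0+q-c$.
\item[(T3)] Let $X$ be one Jordan block of length $\ell$, with the
  kernel of $D$ in bidegree $(s,t)$. If $\ell=p$ then $\Hhat(X)=0$.
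  Otherwise $\Hhat(X)$ is free over $k[\beta_1^{\pm1}]$ on two classes
  of bidegrees $(s,t)$ and $(s+1,t+\ell q)$.
\end{enumerate}

The stable category is the quotient of the bounded derived category of
finite dimensional $D$-modules by the thick tensor ideal of bounded
complexes of free modules. It agrees with the usual stable module
category \cite{Rickard}, and $\Hhat$ factors through it. A block of
length less than $p$ is nonzero and indecomposable there. A block of
length $p-1$ is a shift of $k$, since it is the kernel of a surjection
from a free module to $k$.

Let $C=k[x,y]/(y^p)$, with $x$ and $y$ primitive of even degrees
satisfying $|y|=|x|+q$, and let $D=x\,\partial/\partial y$. Put
$\overline C=C/(x^p)$, let $L$ be the span of $x$ and $y$, and let
$F\subset C$ be the span of $1,x,\ldots,x^{p-1}$. These objects have a
further grading by polynomial degree $d$. So do their reduced cobar
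complexes $\Omega(C)$, $\Omega(\overline C)$, and $\Omega(C;F)$, which
are bounded and finite dimensional in each polynomial degree.
Statements about the stable category are to be read one polynomial
degree at a time.

\begin{proposition}
  \label{prop:module}
  The inclusion $\Sym^{\leq p-2}L\to C$ is a stable equivalence, and
  $C\to\overline C$ is stably a split monomorphism.
\end{proposition}

\begin{proof}
  For $d\geq p-1$ the module $C_d$ has basis $x^{d-b}y^b$ with
  $0\leq b<p$, and it is free on $x^{d-p+1}y^{p-1}$. For $d<p$ we have
  $C_d=\overline C_d=\Sym^dL$.
\end{proof}

We will use two properties of cobar complexes with coefficients. Let
$K$ be a complex of $C$-comodules with a compatible action of $D$.
Assume it has a nonnegative polynomial grading and is bounded and
finite dimensional in each degree.
\begin{enumerate}
\item[(C1)] If $K$ is stably zero, so is $\Omega(C;K)$. If $K$ is
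  acyclic in polynomial degrees less than $d$, so is $\Omega(C;K)$.
\item[(C2)] The complex $\Omega(C;C\otimes K)$ is quasi-isomorphic to
  $K$ as a complex of $D$-modules.
\end{enumerate}
For (C1), filter by the number of bars. The filtration is finite in
each polynomial degree, and its quotients are tensor products of $K$
with $D$-modules. For (C2), the shearing isomorphism identifies the
diagonal coaction on $C\otimes K$ with the cofree one, and it commutes
with $D$.

\begin{proposition}
  \label{prop:cobar}
  There is a stable equivalence
  $k[z]\otimes\Lambda^*L\to\Omega(C)$, where the source has zero
  differential, $\Lambda^jL$ has $s=j$, and $z$ has bidegree
  $(2,p|x|)$. The map $\Omega(C)\to\Omega(\overline C)$ is stably a
  split monomorphism.
\end{proposition}

\begin{proof}
  We first bound the stable size of $\Omega(C)_d$. Let $K$ be the
  de~Rham complex
  \begin{equation*}
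    C\to C\otimes L\to C\otimes\Lambda^2L.
  \end{equation*}
  Here $L$ is the span of the invariant forms $dx$ and $dy$, which
  have polynomial degree one. This is a complex of $C$-comodules on
  which $D$ acts by the Lie derivative. Let $J$ be the fiber of the
  unit $k\to K$.

  Contraction with the Euler vector field shows that $J_d$ is acyclic
  for $d<p$. For $d>p$ all three terms of $K_d$ are free. In $K_p$ the
  first two terms are free and the third is a block of length $p-1$.
  Therefore $J^{\otimes i}$ is acyclic in degrees less than $pi$, and
  stably it is a shift of $k$ placed in polynomial degree $pi$.

  For $i\geq0$ there are exact triangles
  \begin{equation*}
    \Omega(C;J^{\otimes(i+1)})\to\Omega(C;J^{\otimes i})
    \to\Omega(C;K\otimes J^{\otimes i}).
  \end{equation*}
  In a fixed degree $d$ the middle term is acyclic for $i$ large, by
  (C1). By (C2), the right-hand term has a three-step filtration whose
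  quotients are shifts of $\Lambda^jL\otimes J^{\otimes i}$ for
  $j=0,1,2$. Such a quotient is stably concentrated in polynomial
  degree $pi+j$. Since $p\geq3$, an integer $d$ has at most one
  expression $d=pi+j$ with $0\leq j\leq2$. If it has one,
  $\Omega(C)_d$ is stably a shift of $\Lambda^jL$ and is therefore
  indecomposable. If it has none, $\Omega(C)_d$ is stably zero.

  Next define $\varphi:k[z]\otimes\Lambda^*L\to\Omega(C)$. Send $x$
  and $y$ to $[x]$ and $[y]$, send $x\wedge y$ to $[x|y]-[y|x]$, and
  let $z$ act by left concatenation with the cocycle $b(x)$ of
  \eqref{eq:b}. This is a chain map, and it commutes with $D$ because
  $Dx=0$.

  The cohomology of $\Omega(\overline C)$ is
  $k[b(x),b(y)]\otimes\Lambda^*L$. The classes $b(x)$ and $b(y)$ span
  its part of polynomial degree $p$. Their internal degrees differ by
  $pq$, so $D$ kills both. In polynomial degree $pi+j$ the cohomology
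  is concentrated in $s=2i+j$. Hence $\Omega(\overline C)$ is
  isomorphic to its cohomology in the derived category, and the
  composite of $\varphi$ with $\Omega(C)\to\Omega(\overline C)$ is an
  isomorphism onto the summand $k[b(x)]\otimes\Lambda^*L$.

  It follows that in degree $pi+j$ the map $\varphi$ is stably a split
  monomorphism from a nonzero object to an indecomposable one. So it
  is a stable equivalence. In the other degrees both sides are stably
  zero. This proves both assertions.
\end{proof}

\begin{proposition}
  \label{prop:F}
  The complex $\Omega(C;F)$ is stably equivalent to $\Lambda(h)$,
  where $h$ has bidegree $(1,|y|)$. The map
  $\Omega(C;F)\to\Omega(k[y]/(y^p))$ which sets $x=0$ is stably a
  split monomorphism.
\end{proposition}

\begin{proof}
  Let $K'$ be the complex $C\to C\,dy$ given by $\partial/\partial y$.
  This operator is a comodule map and commutes with $D$, provided we
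  let $D$ kill $dy$. The inclusion $F\to K'$ is a quasi-isomorphism in
  degrees $d<p$. For $d\geq p$ we have $F_d=0$, and both terms of
  $K'_d$ are free. By (C1) and (C2), $\Omega(C;F)$ is stably
  $k\oplus k\,dy$, with the summands in polynomial degrees $0$ and
  $1$. In these two degrees the map to $\Omega(k[y]/(y^p))$ is a
  quasi-isomorphism. Indeed, in degree $1$ the source has basis $x$,
  $[x]$, $[y]$, and the differential of $x$ is $\pm[x]$.
\end{proof}

\section{The finite complexes $V_m$}

Fix $3\leq m\leq\infty$. Put $A=BP_*/I_m$ and
$\Gamma=BP_*BP/I_m=A[t_1,t_2,\ldots]$, and set $v_i=0$ for $i<m$. Let
$\mu$ be the formal group law over $A$. The right unit and the
coproduct are determined by
\begin{equation}
  \label{eq:structure}
  \sum\nolimits^{\mu}_{i,j} t_i\,\eta_R(v_j)^{p^i}
  =\sum\nolimits^{\mu}_{i,j} v_i\,t_j^{p^i},
  \qquad
  \sum\nolimits^{\mu}_{i\geq1}\Delta(t_i)
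  =\sum\nolimits^{\mu}_{i+j\geq1} t_i\otimes t_j^{p^i},
\end{equation}
where $t_0=1$; see \cite[4.3.1 and A2.1.27]{Ravenel}.

The unreduced cobar complex of $V_m$ has terms
$A\otimes k[t_1,t_2,\ldots]^{\otimes s}\otimes F$. We filter it by
assigning an integer to each monomial.

\begin{definition}
  Put $e(v_n)=e(t_n)=1$ for $n\geq2$, and put
  \begin{equation*}
    e(t_1^{pa+b})=pa-(p-1)b\qquad\text{for } 0\leq b<p.
  \end{equation*}
  Extend $e$ additively over the remaining variables and over the
  tensor factors, including $F$. Let $\Fil^i$ be the span of the
  monomials with $e\geq i$.
\end{definition}

The function $e$ is additive on products unless a carry occurs in an
exponent of $t_1$, and a carry raises it by $p^2$. So the filtration
is multiplicative. In the associated graded ring, $k[t_1]$ is replaced
by $k[\theta]/(\theta^p)\otimes k[t_1^p]$, where $\theta$ is the class
of $t_1$ and $t_1^p$ is an independent generator.

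\begin{proposition}
  \label{prop:gr}
  The structure maps of $(A,\Gamma)$ and the coaction on $V_m$
  preserve the filtration. In the associated graded Hopf algebroid,
  $\theta$ and $t_1^p$ are primitive, and for $n\geq2$
  \begin{equation}
    \label{eq:gr}
    \eta_R(v_n)=v_n-\theta\,v_{n-1}^p,\qquad
    \Delta(t_n)=t_n\otimes1+1\otimes t_n+\theta\otimes t_{n-1}^p.
  \end{equation}
  In the quotient Hopf algebroid
  \begin{equation*}
    \overline A=A/(v_m^{p^2},v_{m+1}^{p^2},\ldots),\qquad
    \overline\Gamma=\overline A[t_1,t_2,\ldots]/
    (t_1^p,t_2^{p^2},t_3^{p^2},\ldots)
  \end{equation*}
  the formulas \eqref{eq:gr} hold exactly, with $\theta=t_1$. In
  particular, $(\overline A,\overline\Gamma)$ is graded by $e$.
\end{proposition}

\begin{proof}
  Every monomial is a product of elements $t_1$, $t_1^p$, $t_n$, and
  $v_n$ in which no carry occurs. So it suffices to treat these
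  elements. The first two are primitive, which also takes care of the
  coaction on $F$.

  A formal sum of elements of $\Fil^1$ agrees with their ordinary sum
  modulo $\Fil^2$. Suppose the formula for $\eta_R(v_j)$ is known
  modulo $\Fil^2$ for $j<n$. For these $j$, the element
  $t_i\eta_R(v_j)^{p^i}$ lies in $\Fil^2$ when $i\geq2$. When $i=1$ it
  is congruent modulo $\Fil^2$ to $t_1v_j^p$, which has $e=1$. The
  element $v_it_j^{p^i}$ lies in $\Fil^2$ when $j\geq1$. The part of
  the first equation of \eqref{eq:structure} in degree $|v_n|$
  therefore reads $\eta_R(v_n)+t_1v_{n-1}^p\equiv v_n$ modulo
  $\Fil^2$.

  For the coproduct, put $X=t_1\otimes1$, $Y=1\otimes t_1$, and
  $\delta=(X+_\mu Y)-_\mu(X+Y)$. Since $\Delta(t_1)=X+Y$, the second
  equation of \eqref{eq:structure} becomes
  \begin{equation*}
    \sum\nolimits^{\mu}_{i\geq2}\Delta(t_i)
    =\delta+_\mu\sum\nolimits^{\mu}_{i+j\geq2}t_i\otimes t_j^{p^i}.
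  \end{equation*}
  By lemma \ref{lem:fgl} and symmetry, the power series $\delta$ is
  divisible by $X^{p^2}Y^{p^2}$. We have $e(t_1^a)\geq2p-1$ for
  $a\geq p^2$, so $\delta\in\Fil^2$. Among the remaining summands on
  the right, those with $i\leq1$ or $j=0$ have $e=1$, and the others
  lie in $\Fil^2$. Induction on $n$ gives the formula for
  $\Delta(t_n)$.

  The ideal defining $\overline\Gamma$ is generated by the primitive
  element $t_1^p$ and the $p^2$th powers of all elements of positive
  degree, so the quotient is a Hopf algebroid. By lemma
  \ref{lem:fgl}, the formal sums in \eqref{eq:structure} become
  ordinary sums in it. All summands containing a $p^2$th power of an
  element of positive degree vanish. What remains is the formula for
  $\Delta(t_n)$ and the equation
  $\eta_R(v_n)=v_n-t_1\eta_R(v_{n-1})^p$. Finally
  $\eta_R(v_{n-1})^p=v_{n-1}^p$ by induction, since $t_1^p=0$.
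\end{proof}

The following congruence is the reason for the hypothesis $m\geq3$.
Bakuradze and Priddy \cite{BP} use a congruence of this kind for the
Honda formal group laws.

\begin{lemma}
  \label{lem:fgl}
  Over $BP_*/I_3$ we have $X+_\mu Y\equiv X+Y$ modulo $Y^{p^2}$.
\end{lemma}

\begin{proof}
  Lift $\mu$ to $R=BP_*/(v_1,v_2)$, with logarithm
  $f(X)=\sum\lambda_iX^{p^i}$. The recursion
  $p\lambda_i=\sum_{j<i}\lambda_jv_{i-j}^{p^j}$ gives
  $\lambda_1=\lambda_2=0$ and $p^{\lfloor i/3\rfloor}\lambda_i\in R$.
  Work in $B=R[[X,Y]]/(Y^{p^2})$. For $i\geq3$ and $0<j<p^2$, the
  coefficient $\binom{p^i}{j}$ is divisible by $p^{i-1}$, and
  $i-1-\lfloor i/3\rfloor\geq1$. So the series
  $Z=(X+Y)-_\mu(X+_\mu Y)$ satisfies
  \begin{equation*}
    f(Z)=f(X+Y)-f(X)-f(Y)\in pB.
  \end{equation*}
  The series $Z$ has no constant term. Suppose its terms of total
  degree less than $d$ in $X$ and $Y$ are divisible by $p$. Then the
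  degree $d$ part of $Z^{p^i}$ is divisible by $p^{p^i}$ for $i\geq1$.
  Hence the degree $d$ parts of $Z$ and $f(Z)$ agree modulo $p$. By
  induction $Z\in pB$.
\end{proof}

Write $E_1(V_m)$, $E_1(A)$, and $\overline E_1$ for the $E_1$ pages of
the filtered cobar complexes of $V_m$, of $A$, and of
$(\overline A,\overline\Gamma)$. The cocycle \eqref{eq:b} is
homogeneous with $e=-c$, so $\beta_1$ acts on all three spectral
sequences. Setting $t_1^p=0$ in $F$ gives a filtered map from the
cobar complex of $V_m$ to that of $(\overline A,\overline\Gamma)$.

\begin{proposition}
  \label{prop:E1}
  The modules $E_1(V_m)$ and $E_1(A)$ are eventually periodic and
  vanish for $u<q-c$. Their localizations are
  \begin{equation*}
    E_1(V_m)\binv\cong\Hhat(W_m),\qquad E_1(A)\binv\cong\Hhat(W_m'),
  \end{equation*}
  where $W_m'$ is obtained from $W_m$ by replacing $\Lambda(h)$ with
  $k[z_1]\otimes\Lambda^*L_1$. The map
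  $E_1(V_m)\binv\to\overline E_1\binv$ is injective.
\end{proposition}

\begin{proof}
  Let $Q=k[t_1^p,t_2,t_3,\ldots]$ with all the listed generators
  primitive, and let $N=\operatorname{Spec}Q$. By \eqref{eq:gr}, the
  associated graded Hopf algebroid comes from an action of a
  semidirect product $N\rtimes\bbG_{a(1)}$ on $A$. The group $N$ acts
  trivially on $A$, and $\bbG_{a(1)}$ acts trivially on $F$. On $Q$
  and $A$ the operator $D$ is the derivation with
  $Dt_{n+1}=\pm t_n^p$ and $Dv_{n+1}=\pm v_n^p$. It kills $t_1^p$ and
  $v_m$. Taking derived invariants first under $N$ and then under
  $\bbG_{a(1)}$ gives
  \begin{equation*}
    E_1(V_m)=H_D(T),\qquad T=A\otimes\Omega(Q;F).
  \end{equation*}

  Let $C_n$ be the Hopf algebra $C$ of section \ref{sec:two} on the
  generators $x_n$ and $y_n$. The assignment
  \begin{equation*}
    x_n^ay_n^b\mapsto(\pm t_n^p)^a\,t_{n+1}^b,\qquad 0\leq b<p,
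  \end{equation*}
  is a map of coalgebras $C_n\to Q$, and for the appropriate sign it
  commutes with $D$. Multiplying these maps gives an isomorphism of
  coalgebras $\bigotimes_{n\geq1}C_n\cong Q$, as one sees on monomial
  bases. In the same way
  $A\cong k[v_m]/(v_m^p)\otimes\bigotimes_{n\geq m}C_n$ as a
  $D$-module. The Eilenberg--Zilber equivalence is natural, so it
  respects the action of $\bbG_{a(1)}$ and gives a quasi-isomorphism
  \begin{equation}
    \label{eq:factor}
    T\simeq\Omega(C_1;F)\otimes\bigotimes_{n\geq2}\Omega(C_n)
    \otimes k[v_m]/(v_m^p)\otimes\bigotimes_{n\geq m}C_n.
  \end{equation}
  The polynomial gradings of the factors split the right-hand side
  into a direct sum of bounded complexes of finite dimensional
  $D$-modules. For $E_1(A)$, the first factor is replaced by
  $\Omega(C_1)$.

  The cohomology of $\Omega(C_n)$ is generated by the classes $[w]$
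  and $b(w)$, where $w$ is $y_n$ or some $x_n^{p^i}$. All of these
  classes, and all the $v_n$, have $u>0$, and only finitely many lie
  below any given bound on $u$. The comodule $F$ is a finite extension
  of trivial comodules in nonnegative degrees. So the cohomology of
  $T$ lies in $u\geq0$ and is finite dimensional below any bound on
  $u$. By (T2), $H_D(T)$ vanishes for $u<q-c$, and only finitely many
  summands of \eqref{eq:factor} contribute to it below any bound on
  $u$. Eventual periodicity follows from (T1). The same argument
  applies to $E_1(A)$. Propositions \ref{prop:module},
  \ref{prop:cobar}, and \ref{prop:F} identify the localizations.

  The page $\overline E_1$ has a compatible description. In it the
  first factor of \eqref{eq:factor} is replaced by
  $\Omega(k[y_1]/(y_1^p))$, and every other $C_n$ is replaced by
  $\overline C_n$. The comparison map is the tensor product of the
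  identity of $k[v_m]/(v_m^p)$ with the maps in those three
  propositions. Each of these is stably a split monomorphism, and each
  summand of \eqref{eq:factor} involves only finitely many nontrivial
  factors. So the comparison map is stably a split monomorphism on
  each summand. It preserves the polynomial gradings, and hence is
  injective on Tate cohomology.
\end{proof}

\begin{theorem}
  \label{thm:V}
  For every odd prime $p$ and $3\leq m\leq\infty$, the module $H(V_m)$
  is eventually periodic, and there is an isomorphism of bigraded
  $k[\beta_1^{\pm1}]$-modules
  \begin{equation*}
    H(V_m)\binv\cong\Hhat(W_m).
  \end{equation*}
  A basis consists of two classes for each Jordan block of $W_m$ of
  length $\ell<p$. If the kernel of $D$ on the block has bidegree
  $(s,t)$, these classes have bidegrees $(s,t)$ and $(s+1,t+\ell q)$.
\end{theorem}

\begin{proof}
  Apply proposition \ref{prop:collapse} to the map from the cobar
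  complex of $V_m$ to that of $(\overline A,\overline\Gamma)$.
  Proposition \ref{prop:E1} supplies the first two hypotheses. The
  third holds because the target is graded by $e$, by proposition
  \ref{prop:gr}. The description of the basis is (T3).
\end{proof}

The blocks of $W_m$ can be listed with the Clebsch--Gordan rule
\begin{equation*}
  L\otimes\Sym^iL\cong\Sym^{i+1}L\oplus(\Lambda^2L\otimes\Sym^{i-1}L),
  \qquad 1\leq i\leq p-2,
\end{equation*}
since the modules $L_n$ differ only by shifts in degree and
$\Sym^{p-1}L$ is free. At $p=3$ the outcome is particularly simple.

\begin{corollary}
  For $p=3$ and $3\leq m<\infty$, the module $H(V_m)\binv$ is
  additively isomorphic to
  \begin{equation*}
    \bbF_3[\beta_1^{\pm1},w_3,w_4,\ldots]\otimes\bbF_3[v_m]/(v_m^3)
    \otimes\Lambda(\alpha_1,h,\varepsilon_{m+1},\varepsilon_{m+2},\ldots),
  \end{equation*}
  where $w_n$ has bidegree $(2,2\cdot3^n+2)$ and $\varepsilon_n$ has
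  bidegree $(1,2\cdot3^n+2)$.
\end{corollary}

\begin{proof}
  The block $L_n$ has length $p-1$. So $\Sym^1L_n$ is stably a copy of
  $k$ in bidegree $(1,|y_n|+q)$, which gives $\varepsilon_{n+1}$.
  Likewise $\Lambda^1L_n$ gives $w_{n+1}$. The trivial modules
  $\Lambda^2L_n$ and $kz_n$ have the bidegrees of
  $\beta_1^{-1}w_{n+1}^2$ and $\beta_1^{-2}w_{n+1}^3$.
\end{proof}

\section{The sphere}

Let $u_j=2p^2(p^j-1)-2c$ be the value of $u$ on $z_j$, and let
$\nu(n)$ be the number of monomials in $z_2,z_3,\ldots$ with
$u\leq n$. All implied constants below depend only on $p$.

\begin{theorem}
  \label{thm:sphere}
  Let $M$ be $BP_*$ or $BP_*/I_\infty$. There is a constant $\kappa$
  such that
  \begin{equation*}
    \frac{\nu(n)}{8p}\leq r(M;n)\leq n^{\kappa}\,\nu(n)
  \end{equation*}
  for all large $n$. Consequently
  \begin{equation*}
    \log r(M;n)=\frac{(\log n)^2}{2\log p}+O(\log n\,\log\log n).
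  \end{equation*}
\end{theorem}

\begin{proof}
  We begin with the lower bound. The trivial $D$-module
  $k[z_2,z_3,\ldots]$ is a summand of $W_m$, so theorem \ref{thm:V}
  gives $r(V_m;n)\geq\nu(n)$. The comodule $V_m$ is an extension of
  $p$ copies of $BP_*/I_m$, shifted by nonnegative degrees. Hence
  $r(V_m;n)\leq p\,r(BP_*/I_m;n)$. This suffices for $m=\infty$.

  Put $M_j=BP_*/I_j$, with $M_0=BP_*$ and $v_0=p$. There are exact
  sequences
  \begin{equation}
    \label{eq:les}
    H^{s,t-|v_j|}(M_j)\xrightarrow{v_j}H^{s,t}(M_j)\to H^{s,t}(M_{j+1})
    \to H^{s+1,t-|v_j|}(M_j).
  \end{equation}
  The last map lowers $u$, so $r(M_{j+1};n)\leq2\,r(M_j;n)$. Taking
  $j=0,1,2$ gives $\nu(n)\leq8p\,r(BP_*;n)$.

  For the upper bound, let $m$ be $3$ or $\infty$. By proposition
  \ref{prop:E1}, $H(M_m)$ vanishes for $u<q-c$, and $r(M_m;n)$ is at
  most the number of towers in $\Hhat(W_m')$ with $u\leq n$. By (T3),
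  this number is at most twice the dimension of the part of $W_m'$
  with $u\leq n+c$. Every factor of $W_m'$ lies in $u\geq0$. The
  factors $\Lambda^*L_j$ and $\Sym^{\leq p-2}L_j$ have bounded
  dimension, and only $O(\log n)$ of them have a basis element other
  than $1$ with $u\leq n+c$. The factor $k[z_1]$ contributes $O(n)$
  elements. With lemma \ref{lem:count} we obtain
  \begin{equation*}
    r(M_m;n)\leq n^{O(1)}\nu(n+c)\leq n^{O(1)}\nu(n).
  \end{equation*}

  Now let $j$ be $2$ and then $1$. In the range $u<q-c$ the module
  $H(M_{j+1})$ vanishes, so \eqref{eq:les} shows that every element of
  $H(M_j)$ there is divisible by all powers of $v_j$. Such an element
  is zero, since $H(M_j)$ vanishes for $t<0$. The sequence
  \eqref{eq:les} also gives
  \begin{equation*}
    r(M_j;n)\leq r(M_{j+1};n)+r(M_j;n-|v_j|).
  \end{equation*}
  Iterating until the second term vanishes, we find
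  $r(M_j;n)\leq O(n)\,r(M_{j+1};n)$. Finally $p\beta_1=0$, so
  $H(BP_*)\binv$ injects into $H(M_1)\binv$. This proves the upper
  bound, and also shows that $H(BP_*)\binv$ vanishes for $u<q-c$. The
  asymptotic formula follows from lemma \ref{lem:count}.
\end{proof}

\begin{lemma}
  \label{lem:count}
  We have $\nu(n+c)=O(\log n)\,\nu(n)$ and
  \begin{equation*}
    \log\nu(n)=\frac{(\log n)^2}{2\log p}+O(\log n\,\log\log n).
  \end{equation*}
\end{lemma}

\begin{proof}
  Each $u_j$ exceeds $c$. So a monomial other than $1$ with
  $u\leq n+c$ is the product of a monomial with $u\leq n$ and one of
  $O(\log n)$ variables. This gives the first claim.

  The number of $j\geq2$ with $u_j\leq n$ is $\ell=\log_pn+O(1)$.
  Taking products over these $j$, we have
  \begin{equation*}
    \prod\frac{n}{\ell u_j}\leq\nu(n)\leq\prod\frac{2n}{u_j}.
  \end{equation*}
  The lower bound counts monomials in which the exponent of each $z_j$
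  is at most $n/(\ell u_j)$. Since $\log u_j=j\log p+O(1)$, the sum of
  the numbers $\log(n/u_j)$ is $(\log n)^2/(2\log p)+O(\log n)$.
\end{proof}

Let $\bbS$ be the $p$-complete motivic sphere spectrum over $\bbC$,
and give $\pi_{a,w}$ the degrees $s=2w-a$ and $t=2w$. We use three
standard facts about $\tau\in\pi_{0,-1}\bbS$; see \cite{GWX,Stahn}.
The ring $\pi_{**}(\bbS/\tau)$ is the $p$-completion of $H(BP_*)$. The
class $\beta_1$ lifts to $\pi_{2c-2,c}\bbS$. The ring
$\pi_{**}\bbS[\tau^{-1}]$ is obtained from the classical $p$-complete
stable stems by adjoining $\tau^{\pm1}$. Let $r(\bbS;n)$ be the total
length of the components of $\pi_{**}\bbS\binv$ with $s\in\{0,1\}$ and
$u\leq n$.

\begin{corollary}
  \label{cor:motivic}
  The numbers $r(\bbS;n)$ and $r(BP_*;n)$ agree up to a bounded
  factor. In particular
  \begin{equation*}
    \log r(\bbS;n)=\frac{(\log n)^2}{2\log p}+O(\log n\,\log\log n).
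  \end{equation*}
\end{corollary}

\begin{proof}
  Put $\Pi=\pi_{**}\bbS\binv$. The boundary map
  $\pi_{a,w}(\bbS/\tau)\to\pi_{a-1,w+1}\bbS$ lowers $u$ by $3c-2$, so
  $r(BP_*;n)\leq2\,r(\bbS;n)$. In the other direction, the classical
  element $\beta_1$ is nilpotent \cite{Nishida}, so $\tau^i\Pi=0$ for
  some $i$. The quotient $\Pi/\tau\Pi$ injects into $H(BP_*)\binv$,
  and $\tau$ raises $u$ by $2c-2$. Filtering by powers of $\tau$ gives
  $r(\bbS;n)\leq i\,r(BP_*;n)$.
\end{proof}

\begin{corollary}
  \label{cor:exotic}
  At an odd prime, neither $H(BP_*)\binv$ nor $\pi_{**}\bbS\binv$ is a
  finitely generated $\bbZ_p$-algebra. Let $E$ be Morava $E$-theory of
  height $p-1$ and $\bbG$ its extended stabilizer group. The image of
  \begin{equation*}
    H(BP_*)\binv\to H^*(\bbG;E_*)\binv
  \end{equation*}
  contains $O(n)$ towers with $u\leq n$. The kernel therefore
  satisfies the asymptotic formula of theorem \ref{thm:sphere}.
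\end{corollary}

\begin{proof}
  Suppose one of the rings were generated by $\beta_1^{\pm1}$ and $g$
  homogeneous elements. The generators with $u\leq0$ generate a
  subring of the part with $u\leq0$. That part lies in $u\geq q-c$ and
  has finite total length in degrees $s=0,1$. Each other generator
  raises $u$ by at least one. The total length in degrees $s=0,1$ and
  $u\leq n$ would then be $O(n^g)$, contrary to theorem
  \ref{thm:sphere} or corollary \ref{cor:motivic}.

  Symonds \cite{Symonds} shows that the Farrell--Tate cohomology of
  $\bbG$ with coefficients in $E_*$ is a finitely generated exterior
  algebra over a Laurent polynomial ring on two classes of linearly
  independent bidegrees, with finite coefficient field. Its components
  therefore have bounded dimension. It agrees with $H^s(\bbG;E_*)$ for
  $s>(p-1)^2$. So the components of $H^*(\bbG;E_*)\binv$ have bounded
  dimension as well. The source vanishes for $u<q-c$, and there are
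  $O(n)$ bidegrees with $s\in\{0,1\}$ and $q-c\leq u\leq n$.
\end{proof}

\end{document}
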